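# DISJOINT SURFACES FROM TWO BOUNDARY CURVES

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A compact connected 3-manifold contains a non-separating properly embedded surface, possibly one-sided, exactly when its first mod 2 homology is non-zero. It is less clear when there is room for two disjoint surfaces whose union is still non-separating. For orientable manifolds with boundary, Lackenby [2] answered this question using discrete and profinite group theory. This note gives a short direct proof of his theorem, in which each direction comes down to one intersection number on a boundary surface.

Call two simple closed curves in $\partial M$ a *dual pair* if they meet transversely in exactly one point. The equivalence of (i) and (ii) below is the main theorem of [2]. We add condition (iii) because it organises the proof.

**Theorem 1.1.** *For a compact connected orientable 3-manifold $M$ whose boundary is non-empty and has no 2-sphere components, the following are equivalent.*

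(i) *There are disjoint properly embedded surfaces $S_1, S_2 \subset M$ with $M-(S_1\cup S_2)$ connected.*

(ii) *$M$ is not a $\mathbb Z_2$ homology solid torus, and is not a $\mathbb Z_2$ homology cobordism between two tori.*

(iii) *Some dual pair fails to span $H_1(M;\mathbb Z_2)$.*

**Corollary 1.2** ([2])**.** *The exterior of a link in $S^3$ satisfies (i) exactly when the link has three or more components, or has two components and even linking number.*

As noted in [2], the two-component case of the corollary goes back to Hillman [1].

The only earlier proof of the theorem that we know is the one in [2]. It translates (i) into the existence of a surjection $\pi_1(M)\to\mathbb Z_2*\mathbb Z_2$, with the help of a construction from [3]. It then translates this into the existence of a double cover with larger first Betti number. Such a cover is found by a transfer argument and an analysis of four cases. The two exceptional families are excluded using pro-2 completions and a theorem of Stallings [5].

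Here neither translation is needed. A dual pair as in (iii) lifts to a double cover, where it directly yields a map to the circle that carries the covering involution to complex conjugation. The surfaces come from the inverse images of $1$ and $-1$. In the other direction, the profinite argument is replaced by the fact that disjoint curves on a torus are linearly dependent mod 2. The only tools are covering spaces, transversality and Poincaré duality.

Several ingredients are borrowed. The idea of applying duality in a double cover to obtain a primitive anti-invariant cohomology class is Lackenby's. Invariant surfaces in that cover also appear in Section 4 of [2], although there their existence is deduced from the theorem. Equivariant maps from double covers to the circle were studied by Zulli [6] in connection with semibundles. Passing to homologically independent components, and obstructing disjointness by intersection products, are both familiar from the theory of two-sided surfaces; see Section 2 of Sikora [4].

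Section 2 builds the map to the circle from a dual pair. Section 3 extracts the surfaces from this map, and then shows that a suitable dual pair exists whenever (ii) holds. This proves one direction of the theorem. Section 4 proves the other direction and deduces the corollary.

## 2. Equivariant maps to the circle

We work in the smooth category, which is no restriction in dimension three. Surfaces are compact and non-empty, but need not be connected or orientable. Homology and cohomology have $\mathbb Z_2$ coefficients unless others are shown. A properly embedded surface $S\subset M$ defines a class $[S]\in H^1(M)$, which counts intersections with loops mod 2.

The manifold $M$ is a *$\mathbb Z_2$ homology solid torus* if $H_*(M)\cong H_*(S^1)$. It is a *$\mathbb Z_2$ homology cobordism between two tori* if $\partial M$ consists of two tori $T_1,T_2$ and $H_*(M,T_1)=H_*(M,T_2)=0$.

We first recall the standard "half lives, half dies" principle.

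**Lemma 2.1.** *Let $N$ be a compact oriented 3-manifold and $k$ a field. The kernel $K$ of $H_1(\partial N;k)\to H_1(N;k)$ is its own orthogonal complement under the intersection form. In particular, any two classes in $K$ have intersection number zero, and the rank of the map is the total genus of $\partial N$.*

*Proof.* The subspace $K$ is the image of $H_2(N,\partial N;k)\to H_1(\partial N;k)$. Poincaré duality carries this to the image of $H^1(N;k)\to H^1(\partial N;k)$, which is the annihilator of $K$. $\square$

From now on, $M$ is as in Theorem 1.1, and $S^1$ is the unit circle in $\mathbb C$.

**Proposition 2.2.** *Suppose that a dual pair $a,b$ fails to span $H_1(M)$. Then there are a connected double cover $\tilde M\to M$, with covering involution $\tau$, and a smooth map $f\colon\tilde M\to S^1$, such that $f\circ\tau=\bar f$ and $f$ has odd degree on some loop.*

*Proof.* Choose a non-zero homomorphism $H_1(M)\to\mathbb Z_2$ that vanishes on $a$ and $b$, and let $\tilde M$ be the associated connected double cover. The inverse image of $a\cup b$ consists of two disjoint copies, $\tilde a\cup\tilde b$ and $\tau\tilde a\cup\tau\tilde b$. Lift an orientation of $M$ to $\tilde M$, so that $\tau$ preserves orientation, and orient $\tilde a$ and $\tilde b$ so that $\tilde a\cdot\tilde b=1$. Then, on $\partial\tilde M$,
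$$(\tilde a-\tau\tilde a)\cdot(\tilde b-\tau\tilde b)=\tilde a\cdot\tilde b+\tau\tilde a\cdot\tau\tilde b=2 .$$
By Lemma 2.1 with $k=\mathbb Q$, one of these two differences, say $\tilde a-\tau\tilde a$, is non-zero in $H_1(\tilde M;\mathbb Q)$. So some class in $H^1(\tilde M;\mathbb Z)$ takes different values on $\tilde a$ and $\tau\tilde a$. Represent this class by a smooth map $g\colon\tilde M\to S^1$, and put
$$f(x)=g(x)/g(\tau x).$$
Then $f\circ\tau=1/f=\bar f$, and $f$ has non-zero degree on $\tilde a$.

If $f$ has even degree on every loop, then it lifts through the squaring map of $S^1$, so $f=h^2$ for a smooth map $h\colon \tilde M\to S^1$. The function $h(x)h(\tau x)$ has square $1$. As $\tilde M$ is connected, it is constantly $1$ or constantly $-1$. Replace $f$ by $h$ in the first case, and by $ih$ in the second. This preserves the equation $f\circ\tau=\bar f$ and halves the degree on $\tilde a$. Since that degree is a non-zero integer, after finitely many steps $f$ has odd degree on some loop. $\square$

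## 3. Extracting the surfaces

**Proposition 3.1.** *If $\tilde M$ and $f$ are as in the conclusion of Proposition 2.2, then $M$ contains disjoint connected properly embedded surfaces $S_1$ and $S_2$ with $M-(S_1\cup S_2)$ connected.*

*Proof.* Write $f=u+iv$, so that $u\circ\tau=u$ and $v\circ\tau=-v$. A real function with the latter property is the same thing as a section of the line bundle
$$(\tilde M\times\mathbb R)\big/\big((x,t)\sim(\tau x,-t)\big)\longrightarrow M .$$
Perturb the section $v$ slightly, so that it and its restriction to $\partial M$ are transverse to the zero section, and replace $f$ by $(u+iv)/|u+iv|$. This changes neither the homotopy class of $f$ nor the equation $f\circ\tau=\bar f$. Now $1$ and $-1$ are regular values of $f$ and of $f|\partial\tilde M$. Both values are attained, since a map with odd degree on a loop is onto. The surfaces $f^{-1}(1)$ and $f^{-1}(-1)$ are disjoint and $\tau$-invariant. Hence they are the inverse images of disjoint properly embedded surfaces $F_+$ and $F_-$ in $M$.

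We claim that $[F_+]$ and $[F_-]$ are linearly independent. All paths below are taken transverse to the surfaces. A loop on which $f$ has odd degree crosses each of $f^{-1}(1)$ and $f^{-1}(-1)$ an odd number of times. Projecting it to $M$ shows that $[F_+]\neq0$ and $[F_-]\ne0$. Next, choose $x\in\tilde M$ with $f(x)=i$, and a path from $x$ to $\tau x$. Its image under $f$ runs from $i$ to $-i$, and so crosses $\{1,-1\}$ an odd number of times in total. The path projects to a loop in $M$, so $[F_+]+[F_-]\neq0$. This proves the claim.

The class of a surface is the sum of the classes of its components. Therefore some two components $S_1$ and $S_2$ of $F_+\cup F_-$ have linearly independent classes.

Suppose that $M-(S_1\cup S_2)$ is disconnected, and let $U$ be one of its components. As $S_j$ is connected, the number of its two local sides that lie in $U$ is the same at all its points. Let $S$ be the union of those $S_j$ for which this number is one. A path passes between $U$ and another complementary region exactly when it crosses $S$. Since $M$ is connected, $S$ is non-empty. Since a loop makes an even number of such passages, $[S]=0$. But $S$ is $S_1$, $S_2$ or $S_1\cup S_2$, so this contradicts independence. $\square$

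Propositions 2.2 and 3.1 prove (iii) $\Rightarrow$ (i). To finish the existence half of Theorem 1.1, we must find the dual pair.

*Proof of* (ii) $\Rightarrow$ (iii). Suppose that every dual pair spans $H_1(M)$. We show that (ii) fails.

Each component $F$ of $\partial M$ has positive genus, and so contains a dual pair. Hence $\dim H_1(M)\le2$ and $H_1(F)\to H_1(M)$ is onto. Thus
$$H_0(M,F)=H_1(M,F)=0\quad\text{for every component } F \text{ of }\partial M. \tag{$*$}$$
By Lemma 2.1 with $k=\mathbb Z_2$, the total genus of $\partial M$ equals $\dim H_1(M)$. This number is therefore $1$ or $2$.

If it is $1$, then $\partial M$ is a single torus, and duality and $(*)$ give $H_n(M)\cong H^{3-n}(M,\partial M)=0$ for $n=2,3$. So $M$ is a $\mathbb Z_2$ homology solid torus.

If it is $2$, then every dual pair is a basis of $H_1(M)$. Any non-zero class in $H_1(F)$ is represented by a simple closed curve: take one generically immersed circle in the class, and smooth its crossings one at a time, always keeping the curve connected. This curve is non-separating in $F$, so it belongs to a dual pair, and so it is non-zero in $H_1(M)$. Hence $H_1(F)\to H_1(M)$ is injective, which forces each $F$ to be a torus. Thus $\partial M$ consists of two tori $T_1$ and $T_2$. Duality and $(*)$ give $H_n(M,T_1)\cong H^{3-n}(M,T_2)=0$ for $n=2,3$, and likewise with the tori exchanged. So $M$ is a $\mathbb Z_2$ homology cobordism between them. $\square$

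## 4. Excluding the exceptional manifolds

*Proof of* (i) $\Rightarrow$ (ii). Let $S_1$ and $S_2$ be as in (i). Take a short arc crossing $S_j$ once, and join its ends in the connected set $M-(S_1\cup S_2)$. The resulting loop meets $S_j$ once and misses the other surface. So $[S_1]$ and $[S_2]$ are linearly independent in $H^1(M)$. In particular, $M$ is not a $\mathbb Z_2$ homology solid torus.

Suppose that $M$ is a $\mathbb Z_2$ homology cobordism between two tori, and let $T$ be one of them. Restriction $H^1(M)\to H^1(T)$ is an isomorphism, and it sends $[S_j]$ to the Poincaré dual of the closed 1-manifold $S_j\cap T$. Hence $S_1\cap T$ and $S_2\cap T$ form a basis of $H_1(T)$. The two members of any such basis have intersection number $1$ mod 2. This is impossible, because $S_1$ and $S_2$ are disjoint. $\square$

We have shown (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii), so Theorem 1.1 is proved.

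*Proof of Corollary 1.2.* Let $X$ be the exterior of a link with $n$ components. The meridians $\mu_1,\dots,\mu_n$ form a basis of $H_1(X)$. If $n=1$, then $X$ is a $\mathbb Z_2$ homology solid torus. If $n\ge3$, then no dual pair spans $H_1(X)$, so (iii) holds.

If $n=2$, let $\ell$ be the linking number. A dual pair on the first boundary torus has the same span as a meridian and longitude there, namely the span of $\mu_1$ and $\ell\mu_2$. On the second torus, the span is that of $\mu_2$ and $\ell\mu_1$. So (iii) holds exactly when $\ell$ is even. $\square$
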